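\documentclass{elsarticle}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=3.5cm]{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Jet Schemes of $x_1\cdots x_n$ and Division with Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pogudin described the local rings at the generic points of the jet schemes of $x_1\cdots x_n = 0$ in terms of symmetric polynomials.
We give a short proof of this theorem: division with remainder provides a change of variables that carries one defining ideal onto the other.
We also recover the sharp exponent for products of ideals in differential algebras, without Gr\"obner bases or Schubert polynomials.
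\end{abstract}

\begin{keyword}
jet schemes \sep symmetric polynomials \sep differential polynomials

\MSC[2010] 12H05 \sep 14B10
\end{keyword}

\maketitle

\section{Introduction}

To eliminate unknowns from algebraic differential equations, one differentiates the equations, and so one needs to know how differentiation interacts with products of ideals.
Write $I^{(h)}$ for the ideal generated by the elements of an ideal $I$ and their derivatives up to order $h$.
The elimination bound of Ovchinnikov, Pogudin, and Vo~\cite{OPV} uses an inclusion
\begin{equation}\label{eq:intro}
\left( I_1^{(h_1)} \cdots I_n^{(h_n)} \right)^d \subset \left( I_1 \cdots I_n\right)^{(h_1 + \ldots + h_n)},
\end{equation}
valid in characteristic zero with $d$ depending only on $h_1, \ldots, h_n$.
Pogudin~\cite{Pogudin} found the least such $d$ by studying the jet schemes of the hypersurface $x_1 \cdots x_n = 0$.

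The irreducible components of these schemes were determined by Goward and Smith~\cite{GowardSmith}, and their multiplicities by Yuen~\cite{Yuen}.
The main theorem of~\cite{Pogudin} identifies the local ring at the generic point of each component with an algebra $A_\lambda$ built from symmetric polynomials.
The proof there, which is the only one we know of, has three stages.
The dimension of $A_\lambda$ is computed by a study of Gr\"obner reductions that preserve symmetry.
Then a linear system and Hensel's lemma give a surjection from $A_\lambda$ onto the local ring.
Finally, B\'ezout's theorem, applied to all the components together, shows that these surjections are injective.

In this paper, we replace the three stages by one explicit substitution (Section~\ref{sec:jets}).
In~\cite[Lemma~4.4]{Pogudin}, one starts from a jet and solves for a monic polynomial attached to it.
We start from the monic polynomial and obtain the jet by division with remainder.
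The linear part of the resulting substitution is triangular, so it is an isomorphism of power series rings, and it matches the two ideals exactly.
No dimensions have to be compared.
The proof needs only the presentation of $A_\lambda$ (Lemma~\ref{lem:presentation}) and the list of components (Lemma~\ref{lem:primes}), each proved below in a few lines.
In Section~\ref{sec:applications}, we read off the least $d$ in~\eqref{eq:intro} from the same substitution.

The theorems are those of~\cite{Pogudin}; our contribution is the proof.
Splitting a jet into a monic polynomial and a unit is Weierstrass preparation, and treating the monic factor as an unknown is the idea of Drinfeld's proof of the Grinberg--Kazhdan theorem~\cite{Drinfeld} (see also~\cite{Ngo}), although we do not invoke these results.
The material of Section~\ref{sec:symmetric} is classical.
The algebras $A_\lambda$ are the factorization algebras of a power of $t$ (cf.~\cite{Laksov}), and the action on the Vandermonde determinant, which takes the place of Monk's formula in~\cite{Pogudin}, comes from the theory of harmonic polynomials~\cite{Steinberg}.

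\section{Preliminaries}\label{sec:preliminaries}

\subsection{Differential algebra}

Rings are commutative with unity, and fields have characteristic zero.
A \emph{differential ring} is a ring equipped with a derivation, whose $j$-th iterate is written $f \mapsto f^{(j)}$.
For a differential field $k$, a \emph{differential $k$-algebra} is a $k$-algebra with a derivation extending that of $k$.
An example is $k\{u_1, \ldots, u_n\}$, the polynomial ring in the variables $u_i^{(j)}$, $j \geqslant 0$, in which the derivative of $u_i^{(j)}$ is $u_i^{(j+1)}$.

\subsection{Jet schemes}

Fix a field $k$ and integers $n \geqslant 1$, $m \geqslant 0$, and put $\ell = m + 1$.
For a ring $T$ and $F \in T[t]$, let $\langle F \rangle \subset T$ be the ideal generated by the coefficients of $1, t, \ldots, t^m$ in $F$.
It is the smallest ideal modulo which $F$ vanishes in $T[t]/(t^\ell)$.
A polynomial with invertible constant term is a unit of $T[t]/(t^\ell)$, and therefore
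\begin{equation}\label{eq:unit}
\langle FQ \rangle = \langle F \rangle \quad \text{whenever } Q(0) \text{ is a unit of } T.
\end{equation}

Let $R = k[x_i^{(j)} \mid 1 \leqslant i \leqslant n,\ 0 \leqslant j \leqslant m]$.
Set $x_i^{(\ell)} = 1$ and
\[
X_i = x_i^{(0)} + x_i^{(1)} t + \ldots + x_i^{(m)} t^m + t^{\ell} \in R[t].
\]
The \emph{$m$-th jet ideal} of $(x_1 \cdots x_n)$ is $J_m = \langle X_1 \cdots X_n \rangle \subset R$.
The terms $t^\ell$ do not affect $J_m$; we add them to avoid a case distinction later.

\section{Symmetric polynomials}\label{sec:symmetric}

Let $\sigma_1, \ldots, \sigma_\ell$ be the elementary symmetric polynomials in $\mathbf{z} = (z_1, \ldots, z_\ell)$.
They generate the ideal $I_S \subset k[\mathbf{z}]$ generated by all symmetric polynomials without constant term.
From now on, $\lambda$ denotes a vector in $\mathbb{Z}_{\geqslant 0}^n$ with $\lambda_1 + \ldots + \lambda_n = \ell$.

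\begin{definition}
Cut $z_1, \ldots, z_\ell$ into consecutive blocks $Z_1, \ldots, Z_n$ of sizes $\lambda_1, \ldots, \lambda_n$.
A polynomial is \emph{$\lambda$-symmetric} if it is symmetric in each block.
The algebra $A_\lambda(k)$ is the image of the ring of $\lambda$-symmetric polynomials in $k[\mathbf{z}]/I_S$.
\end{definition}

Define a tuple $\mathbf{y} = (y_{i,j})_{0 \leqslant j < \lambda_i}$ of $\ell$ polynomials by
\[
P_i = \prod_{z \in Z_i} (t + z) = y_{i,0} + y_{i,1} t + \ldots + y_{i,\lambda_i - 1} t^{\lambda_i - 1} + t^{\lambda_i}.
\]
By the fundamental theorem on symmetric polynomials, applied block by block, the $y_{i,j}$ are algebraically independent and $k[\mathbf{y}]$ is the ring of $\lambda$-symmetric polynomials.
We grade it by the degree in $\mathbf{z}$, so that $\deg y_{i,j} = \lambda_i - j$.
The next lemma is essentially~\cite[Lemma~4.3]{Pogudin}, and the averaging argument is the same as there.

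\begin{lem}\label{lem:presentation}
The algebra $A_\lambda(k)$ is finite-dimensional, and
\[
A_\lambda(k) = k[\mathbf{y}] / \langle P_1 \cdots P_n \rangle = k[[\mathbf{y}]] / \langle P_1 \cdots P_n \rangle.
\]
\end{lem}

\begin{proof}
Since $P_1 \cdots P_n = t^\ell + \sigma_1 t^{\ell - 1} + \ldots + \sigma_\ell$, the ideal $\langle P_1 \cdots P_n \rangle$ is generated by $\sigma_1, \ldots, \sigma_\ell$.
If $f = \sum b_r \sigma_r$ is $\lambda$-symmetric, then averaging over the permutations that preserve the blocks makes all $b_r$ $\lambda$-symmetric.
Thus $I_S \cap k[\mathbf{y}] = \langle P_1 \cdots P_n \rangle$, which is the first equality.
Substituting $t = -z_r$ in $P_1 \cdots P_n$ gives $z_r^\ell \in I_S$.
Hence the $y_{i,j}$ are nilpotent in $A_\lambda(k)$, which gives the other two claims.
\end{proof}

The rest of this section is needed only for the consequences of the main theorem.

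\begin{prop}\label{prop:size}
Let $1 \leqslant i \leqslant n$ and $N = \lambda_i(\ell - \lambda_i)$.
\begin{enumerate}
\item $\dim_k A_\lambda(k) = \ell! / (\lambda_1! \cdots \lambda_n!)$.
\item Every homogeneous symmetric polynomial in $Z_i$ of degree greater than $N$ lies in $I_S$.
\item $\left( \sum_{z \in Z_i} z \right)^N \notin I_S$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:presentation}, $\sigma_1, \ldots, \sigma_\ell$ is a homogeneous system of parameters of the polynomial ring $k[\mathbf{y}]$, hence a regular sequence~\cite[\S 17]{Matsumura}.
So the Hilbert series of $A_\lambda(k)$ is the polynomial
\[
\frac{\prod_{r = 1}^{\ell} (1 - v^r)}{\prod_{j = 1}^n \prod_{r = 1}^{\lambda_j} (1 - v^r)}.
\]
Its value at $v = 1$ gives the first claim.

For the other claims, put $a = \lambda_i$ and $b = \ell - a$, and permute the variables so that $Z_i = \{z_1, \ldots, z_a\}$.
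A symmetric polynomial in $Z_i$ is $(a,b)$-symmetric, and the Hilbert series of $A_{(a,b)}(k)$ has degree $\binom{\ell + 1}{2} - \binom{a + 1}{2} - \binom{b + 1}{2} = ab = N$.
This proves the second claim.

Finally, let $k[\mathbf{z}]$ act on itself, with $z_r$ acting as $\partial_r = \partial / \partial z_r$, and let $\Delta = \prod_{r < s}(z_r - z_s)$.
Each $\sigma_r$ sends $\Delta$ to an alternating polynomial of lower degree, that is, to zero.
So $I_S$ annihilates $\Delta$.
On the other hand, $\partial_1 + \ldots + \partial_a$ sends the $N$ factors $z_r - z_s$ with $r \leqslant a < s$ to $1$ and the remaining factors to $0$.
By the Leibniz rule, $(\partial_1 + \ldots + \partial_a)^N \Delta$ is $N!$ times the product of the remaining factors, and this is nonzero.
\end{proof}

\section{Local rings of the jet schemes of $x_1 \cdots x_n$}\label{sec:jets}

Given $\lambda$, let $\mathbf{x}$ be the tuple of the $\ell$ variables $x_i^{(j)}$ with $j < \lambda_i$.
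Let $\mathfrak{p}_\lambda \subset R$ be the prime ideal they generate, and let $K_\lambda$ be the field generated over $k$ by the other variables of $R$.
Then $R_{\mathfrak{p}_\lambda} = K_\lambda[\mathbf{x}]_{(\mathbf{x})}$.

\begin{lem}[Goward and Smith~\cite{GowardSmith}]\label{lem:primes}
The minimal primes of $J_m$ are the ideals $\mathfrak{p}_\lambda$.
\end{lem}

\begin{proof}
A prime $\mathfrak{q}$ contains $J_m$ if and only if $t^\ell$ divides $X_1 \cdots X_n$ in $(R/\mathfrak{q})[t]$.
Orders of vanishing add over a domain.
So this holds if and only if there is a $\lambda$ such that $t^{\lambda_i}$ divides $X_i$ in $(R/\mathfrak{q})[t]$ for all $i$, that is, $\mathfrak{q} \supset \mathfrak{p}_\lambda$.
None of the $\mathfrak{p}_\lambda$ contains another.
\end{proof}

\begin{thrm}[{\cite[Theorem~4.1]{Pogudin}}]\label{th:main}
For every $\lambda$, there is an isomorphism of $K_\lambda$-algebras
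\[
\left( R / J_m \right)_{\mathfrak{p}_\lambda} \cong A_\lambda(K_\lambda).
\]
\end{thrm}

Together with Proposition~\ref{prop:size}(1), this gives Yuen's formula.

\begin{cor}[\cite{Yuen}]
The ideal $J_m$ has multiplicity $(m+1)!/(\lambda_1! \cdots \lambda_n!)$ along $\mathfrak{p}_\lambda$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write $K = K_\lambda$.
By Lemma~\ref{lem:primes}, the local ring $(R/J_m)_{\mathfrak{p}_\lambda}$ is Artinian, so it equals its completion $K[[\mathbf{x}]] / \langle X_1 \cdots X_n \rangle$.
By Lemma~\ref{lem:presentation}, it is enough to find a $K$-algebra isomorphism $K[[\mathbf{x}]] \to K[[\mathbf{y}]]$ that carries $\langle X_1 \cdots X_n \rangle$ onto $\langle P_1 \cdots P_n \rangle$.

Divide the polynomial $\sum_{j \geqslant \lambda_i} x_i^{(j)} t^j \in K[t]$ by the monic polynomial $P_i$, and let $Q_i = \sum_s q_{i,s} t^s \in K[\mathbf{y}][t]$ be the quotient.
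The remainder has degree less than $\lambda_i$, so $P_i Q_i$ and $X_i$ have the same coefficients in all degrees $j \geqslant \lambda_i$.
For $j < \lambda_i$, we send $x_i^{(j)}$ to the coefficient of $t^j$ in $P_i Q_i$:
\begin{equation}\label{eq:psi}
\psi_\lambda\bigl(x_i^{(j)}\bigr) = q_{i,0}\, y_{i,j} + q_{i,1}\, y_{i,j-1} + \ldots + q_{i,j}\, y_{i,0}.
\end{equation}
This defines a $K$-algebra homomorphism $\psi_\lambda \colon K[[\mathbf{x}]] \to K[[\mathbf{y}]]$ with $\psi_\lambda(X_i) = P_i Q_i$ for all $i$.

At $\mathbf{y} = 0$ we are dividing by $t^{\lambda_i}$, so
\begin{equation}\label{eq:q}
q_{i,0} \equiv x_i^{(\lambda_i)} \pmod{(\mathbf{y})},
\end{equation}
and $x_i^{(\lambda_i)}$ is a nonzero element of $K$.
This has two consequences.
First, the linear part of~\eqref{eq:psi} is triangular with nonzero diagonal entries.
So $\psi_\lambda$ is an isomorphism by the formal inverse function theorem (both rings are complete, and $\psi_\lambda$ is bijective on the associated graded rings).
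Second, each $Q_i(0) = q_{i,0}$ is a unit of $K[[\mathbf{y}]]$.
So, by~\eqref{eq:unit},
\[
\psi_\lambda \bigl( \langle X_1 \cdots X_n \rangle \bigr) = \langle P_1 \cdots P_n \, Q_1 \cdots Q_n \rangle = \langle P_1 \cdots P_n \rangle. \qedhere
\]
\end{proof}

\begin{remark}
The theorem holds in every characteristic.
We used characteristic zero only to average in Lemma~\ref{lem:presentation}, and any $k[\mathbf{y}]$-linear projection $k[\mathbf{z}] \to k[\mathbf{y}]$ serves the same purpose.
One exists because a polynomial ring is a free module over its symmetric polynomials, with a basis containing $1$~\cite[Ch.~IV, \S 6]{Bourbaki}.
\end{remark}

The substitution~\eqref{eq:psi} maps $R$ into $K_\lambda[\mathbf{y}] \subset K_\lambda[\mathbf{z}]$.
In what follows, $I_S$ is taken in $K_\lambda[\mathbf{z}]$, and degrees are degrees in $\mathbf{z}$.

\begin{cor}\label{cor:image}
\begin{enumerate}
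\item A polynomial $f \in R$ lies in $J_m$ if and only if $\psi_\lambda(f) \in I_S$ for all $\lambda$.
\item For $j < \lambda_i$, the image $\psi_\lambda(x_i^{(j)})$ is a symmetric polynomial in $Z_i$.
Its lowest homogeneous component is $x_i^{(\lambda_i)} y_{i,j}$, of degree $\lambda_i - j$.
\end{enumerate}
\end{cor}

\begin{proof}
The ideal $J_m$ has $\ell$ generators and, by Lemma~\ref{lem:primes}, height $\ell$.
By Macaulay's unmixedness theorem~\cite[\S 17]{Matsumura}, such an ideal of a polynomial ring has no embedded primes.
Hence $f \in J_m$ if and only if $f$ vanishes in every $(R/J_m)_{\mathfrak{p}_\lambda}$, which gives the first claim.
The second follows from~\eqref{eq:psi} and~\eqref{eq:q}, since $Q_i$ involves only the $y_{i,r}$ with this $i$, and $\deg y_{i,r} = \lambda_i - r$.
\end{proof}

\section{Applications to products of ideals}\label{sec:applications}

Let $k$ be a differential field and $h_1, \ldots, h_n \in \mathbb{Z}_{\geqslant 0}$.
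Put
\[
H = h_1 + \ldots + h_n, \qquad D = \max_{1 \leqslant i \leqslant n} (h_i + 1)(H - h_i).
\]

\begin{thrm}[{\cite[Theorem~5.1]{Pogudin}}]\label{th:degree}
Let $E_h \subset k\{u_1, \ldots, u_n\}$ be the ideal generated by the derivatives of $u_1 \cdots u_n$ of orders $0, \ldots, h$, and let $w = u_1^{(h_1)} \cdots u_n^{(h_n)}$.
\begin{enumerate}
\item No power of $w$ lies in $E_{H-1}$.
\item The least $d$ with $w^d \in E_H$ is $D + 1$.
\end{enumerate}
\end{thrm}

\begin{proof}
By the Leibniz rule, $E_{H-1}$ is contained in the prime ideal $(u_i^{(j)} \mid j < h_i)$, which does not contain $w$.
This proves the first claim.

For the second, we follow the plan of~\cite{Pogudin}.
Take $m = H$ and embed $R$ in $k\{u_1, \ldots, u_n\}$ by $x_i^{(j)} = u_i^{(j)}/j!$ for $j \leqslant m$.
By the Leibniz rule, the generators of $J_H$ and of $E_H$ agree up to nonzero constants.
Since $k\{u_1, \ldots, u_n\}$ is a polynomial ring over $R$, we have $E_H \cap R = J_H$.
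So, for $W = x_1^{(h_1)} \cdots x_n^{(h_n)}$, we must show that $W^{D+1} \in J_H$ and $W^D \notin J_H$.
We use Corollary~\ref{cor:image}.

Take any $\lambda$.
Its entries sum to $\ell = H + 1$, so $\lambda_i > h_i$ for some $i$.
Then $\lambda_i \leqslant (h_i + 1)(\lambda_i - h_i)$ and $\ell - \lambda_i \leqslant H - h_i$, whence
\[
\lambda_i(\ell - \lambda_i) \leqslant D(\lambda_i - h_i) < (D + 1)(\lambda_i - h_i).
\]
The polynomial $\psi_\lambda(x_i^{(h_i)})^{D+1}$ is symmetric in $Z_i$ and has no terms of degree below $(D+1)(\lambda_i - h_i)$.
By Proposition~\ref{prop:size}(2), it lies in $I_S$, and so does its multiple $\psi_\lambda(W)^{D+1}$.
Hence $W^{D+1} \in J_H$.

Now choose $i$ with $D = (h_i + 1)(H - h_i)$, and take $\lambda_i = h_i + 1$ and $\lambda_j = h_j$ for $j \neq i$.
Then $D = \lambda_i(\ell - \lambda_i)$, and the factors $x_j^{(h_j)}$ with $j \neq i$ are nonzero elements of $K_\lambda$.
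So the lowest homogeneous component of $\psi_\lambda(W)^D$ is a nonzero scalar multiple of $y_{i,\lambda_i - 1}^D = \left( \sum_{z \in Z_i} z \right)^D$.
By Proposition~\ref{prop:size}(3), this component is not in the homogeneous ideal $I_S$.
Hence $W^D \notin J_H$.
\end{proof}

The passage from this theorem to arbitrary ideals is due to~\cite{OPV,Pogudin}.
We include a proof for completeness.

\begin{cor}[{\cite[Corollary~5.2]{Pogudin}}]
The inclusion~\eqref{eq:intro} holds with $d = D + 1$ for all ideals $I_1, \ldots, I_n$ of every differential $k$-algebra $A$, and no smaller $d$ has this property.
\end{cor}

\begin{proof}
Put $d = D + 1$, $\overline{A} = A/(I_1 \cdots I_n)^{(H)}$, and $T = \overline{A}[t]/(t^{H+1})$.
The Taylor map $\tau(f) = \sum_{j \leqslant H} f^{(j)} t^j / j!$ is a ring homomorphism $A \to T$ that kills $I_1 \cdots I_n$.
For $c \in A$, $f \in I_i$, and $j \leqslant h_i$, the class of $c f^{(j)}$ is the coefficient of $t^{h_i}$ in $j!\, c\, t^{h_i - j} \tau(f)$.
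Hence the class of any $a_i \in I_i^{(h_i)}$ is the coefficient of $t^{h_i}$ in some $F_i \in \tau(I_i) T$.

Since $F_1 \cdots F_n = 0$, the homomorphism $R \to \overline{A}$ that sends $x_i^{(j)}$ to the coefficient of $t^j$ in $F_i$ kills $J_H$.
It therefore kills $W^d$, so $a_1^d \cdots a_n^d = 0$ in $\overline{A}$.
These products generate the left-hand side of~\eqref{eq:intro}, because in characteristic zero the $d$-th power of an ideal is generated by the $d$-th powers of its elements (polarization).
This proves the inclusion.

For $I_i = (u_i) \subset k\{u_1, \ldots, u_n\}$, the right-hand side of~\eqref{eq:intro} is $E_H$, so Theorem~\ref{th:degree} shows that $d$ cannot be lowered.
\end{proof}

\end{document}
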